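\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Cycles asymptotic to a pair of planes]{A short proof of uniqueness for stationary integral cycles asymptotic to a pair of $n$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lee's uniqueness theorem for the Lagrangian catenoid among stationary integral cycles. It uses neither partial regularity nor the Allard--Almgren decay theorem. A sliding barrier extends the proof to all Lawlor necks, where the result is due to Li and Wang.
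\end{abstract}

\maketitle

\section{Introduction}

In \cite{SS}, Simon and Solomon classified the minimal hypersurfaces asymptotic to an area-minimizing quadratic cone. In higher codimension, the first cone for which one can seek such a classification is a pair of planes.

Two transverse oriented $n$-planes in $\R^{2n}$ can be written in a suitable orthonormal basis as
\[
P=e_1\wedge\cdots\wedge e_n,\qquad
Q=\bigwedge_{j=1}^n(\cos\theta_j\,e_j+\sin\theta_j\,e_{n+j}),
\]
with $0<\theta_1\le\cdots\le\theta_n\le\pi-\theta_{n-1}$. By the work of Nance \cite{Nance} and Lawlor \cite{Lawlor}, $P+Q$ minimizes area exactly when $\theta_n\le\theta_1+\cdots+\theta_{n-1}$. We consider the borderline case. Setting $\alpha_j=\theta_j$ for $j<n$ and $\alpha_n=\pi-\theta_n$, this is the \emph{angle condition}
\begin{equation}\label{angle}
\alpha_1+\cdots+\alpha_n=\pi .
\end{equation}
The \emph{symmetric angle condition} is the special case
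\begin{equation}\label{sym}
\alpha_1=\cdots=\alpha_n=\pi/n .
\end{equation}

We identify $\R^{2n}$ with $\C^n$ by $ie_j=e_{n+j}$ for $j<n$ and $ie_n=-e_{2n}$. Then
\begin{equation}\label{PQ}
P=e_1\wedge\cdots\wedge e_n,\qquad Q=-\,e^{i\alpha_1}e_1\wedge\cdots\wedge e^{i\alpha_n}e_n .
\end{equation}
Under \eqref{angle}, Lawlor constructed a smooth special Lagrangian neck asymptotic to $P+Q$. Under \eqref{sym}, it is the Lagrangian catenoid
\[
M=\{\lambda v:\ v\in S^{n-1}\subset\R^n,\ \im\lambda^n=1,\ 0<\arg\lambda<\pi/n\}.
\]

In \cite{IJO}, Imagi, Joyce and Oliveira dos Santos used Fukaya categories to characterize the Lawlor necks among smooth exact special Lagrangians. In \cite{Lee}, Lee proved uniqueness among all stationary integral cycles under \eqref{sym}. Under \eqref{angle}, he reduced the case of smooth embedded submanifolds with $H^1=0$ to \cite{IJO}. In \cite{LW}, Li and Wang removed these restrictions.

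\subsection{Main results}

Our first aim is a simpler proof of the following theorem of Lee.

\begin{theorem}\label{main1}
Let $n\ge2$ and let $P,Q$ satisfy \eqref{sym}. Every stationary integral $n$-cycle asymptotic to $P+Q$ as a current and as a varifold becomes $P+Q$ or $M$ after a translation and a dilation, together with a rotation preserving $P$ and $Q$ if $n=2$.
\end{theorem}

The rotation for $n=2$ is necessary, and it also appears in Lee's proof. We keep two ideas from that proof. One is the use of flux and calibration energy to show that the cycle is calibrated; see also \cite{MR} and \cite[Theorem 7.1]{EFM}. The other is the use of harmonic moment maps. The remaining steps are replaced as follows.
\begin{itemize}
\item One contraction argument for the Hessian of an end replaces the Allard--Almgren theorem \cite{AA} and the iteration in weighted spaces.
\item A maximum principle for the current itself replaces the stratification of the singular set, the covering argument and the connectedness of the support.
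\item The fact that two special Lagrangian planes with a common hyperplane coincide replaces the analysis of $SO(n)$-orbits.
\end{itemize}

The same tools prove the theorem of Li and Wang. It contains Lee's second theorem, since $P\cup Q$ is not embedded.

\begin{theorem}\label{main2}
Let $n\ge3$ and let $P,Q$ be transverse and satisfy \eqref{angle}. Every stationary integral $n$-cycle asymptotic to $P+Q$ as a current and as a varifold becomes $P+Q$ or the Lawlor neck after a translation and a dilation.
\end{theorem}

Here we borrow from \cite{LW} a trace inequality and the idea of applying it to the potential of the neck, viewed as a gradient graph. Li and Wang then determine the sign and balance of the leading coefficients of the ends, match them with those of a neck, and use the equality case of the inequality. We avoid these steps by adding the Legendre dual potential, which produces a barrier valid at every scale. This extra argument, in Section \ref{necks}, is not needed for Theorem \ref{main1}.

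\section{Preliminaries}

\subsection{Integral currents}
An integral $n$-cycle $T$ is an integer rectifiable current with locally finite mass measure $\|T\|$ and no boundary. Its orienting $n$-vector is denoted by $\xi$. The operators $\nabla_T$ and $\dv_T$ are taken along the approximate tangent plane, and $\Delta_Tf$ is the trace of $D^2f$ on that plane. Stationarity means that $\int\dv_TY\,d\|T\|=0$ for all smooth compactly supported fields $Y$. As in \cite{LW}, $T$ is \emph{asymptotic} to $P+Q$ if its images under $z\mapsto z/R$ converge to $P+Q$, as currents and as varifolds, when $R\to\infty$.

We use two results from geometric measure theory.
\begin{itemize}
\item \emph{Allard's theorem} \cite{Allard}. If stationary integral varifolds converge in an open set to a smooth submanifold with multiplicity one, then locally they are eventually multiplicity one graphs over it, and they converge smoothly.
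\item \emph{The constancy theorem} \cite[4.1.31]{Federer}. An integral $n$-cycle in an open set, supported in a connected, oriented, relatively closed $n$-dimensional submanifold, is an integer multiple of that submanifold.
\end{itemize}

\subsection{Calibrations}
A constant $n$-form $\phi$ is a calibration if $\phi\le1$ on unit simple $n$-vectors. It calibrates $T$ if $\phi(\xi)=1$ almost everywhere. On $\C^n$, with $z=x+iy$, put
\[
\omega=\sum_j dx_j\wedge dy_j,\qquad \Omega=dz_1\wedge\cdots\wedge dz_n .
\]
We call an $n$-plane or $n$-dimensional submanifold \emph{special Lagrangian} if $\omega$ and $\im\Omega$ vanish on it. By \cite{HL}, $\re\Omega$ is a calibration and the planes it calibrates are special Lagrangian. Under \eqref{angle}, it calibrates both planes in \eqref{PQ}. The K\"ahler form is a calibration of degree two, and the planes it calibrates are the complex lines.

\section{Stationary integral currents}

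In this section $n\ge2$, the planes $P,Q\subset\R^{2n}$ are transverse, and $T$ is a stationary integral $n$-cycle asymptotic to $P+Q$.

\subsection{Regularity at infinity}
Apply Allard's theorem on large annuli. Outside a compact set, $T$ consists of two multiplicity one graphs, its \emph{ends}. For $E\in\{P,Q\}$, the end over $E$ is oriented like $E$ and is the graph of a smooth map $u=u_E:\{x\in E:|x|>R_0\}\to E^\perp$. With $r=|x|$, we have
\begin{equation}\label{weak}
|D^ku|=o(r^{1-k}),\qquad k=0,1,2,\dots
\end{equation}
Let $G$ be the fundamental solution of the Laplacian on $E\cong\R^n$.

\begin{lemma}\label{expansion}
There are $a_E,b_E\in E^\perp$ such that $u=a_E+b_EG+w$, where $|w|+r|Dw|=O(r^{1-n})$.
\end{lemma}

\begin{proof}
We use the classical perturbation of the Calder\'on--Zygmund inequality, in the manner of \cite{Meyers}. The minimal surface system is $g^{ij}u_{ij}=0$, where $g_{ij}=\delta_{ij}+u_i\cdot u_j$. Enlarge $R_0$ and extend $u$ smoothly to $\R^n$. For $\rho>R_0$ we can write
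\[
\Delta u=\beta^{ij}u_{ij}+h_0,\qquad
\beta^{ij}=(\delta^{ij}-g^{ij})\mathbf 1_{\{r>\rho\}},\quad h_0=\mathbf 1_{\{r\le\rho\}}\Delta u .
\]
Here $\sup|\beta|\to0$ as $\rho\to\infty$.

The operator $\mathcal R=D^2\Delta^{-1}$ is bounded on $L^q(\R^n)$ for $1<q<\infty$ \cite[Chapter III]{Stein}. By \eqref{weak}, $D^2u\in L^{2n}$. The difference $D^2u-\mathcal R\Delta u$ is harmonic and lies in $L^{2n}$, so it vanishes. Thus $D^2u$ is a fixed point of
\[
W\longmapsto\mathcal R(\beta^{ij}W_{ij}+h_0).
\]
Fix $q=9/8$. For large $\rho$, this map is a contraction both on $L^{2n}$ and on $L^{2n}\cap L^q$. The two fixed points must agree, so $D^2u\in L^q$.

For any affine map $\ell$, the difference $u-\ell$ solves $g^{ij}(u-\ell)_{ij}=0$. By \eqref{weak}, the coefficients have scale-invariant $C^1$ bounds on $B=B_{r/2}(x)$. Interior Schauder estimates and the Poincar\'e inequality give
\[
|D^2u(x)|\le Cr^{-2-n/q}\inf_\ell\|u-\ell\|_{L^q(B)}\le Cr^{-n/q}\|D^2u\|_{L^q}.
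\]
Since $Du\to0$ and $n/q>1$, integration along rays gives $Du=O(r^{1-n/q})$. Therefore $h=\Delta u$ satisfies
\[
h=O(|Du|^2|D^2u|)=O(r^{2-8n/3})=O(r^{-n-4/3}).
\]
Now $u-G*h$ is harmonic and $o(r)$, hence equal to a constant $a_E$. With $b_E=\int h$, we obtain
\[
w(x)=\int\bigl(G(x-y)-G(x)\bigr)h(y)\,dy .
\]
The region $|y|\le r/2$ contributes $O(r^{1-n})$, because $\int|y||h|<\infty$. The rest contributes $O(r^{2-n-4/3})$. The same splitting for $DG$ gives $Dw=O(r^{-n})$.
\end{proof}

Let $T_R$ be obtained from $T$ by removing the parts of the ends over $\{r>R\}$. Let $\Gamma_R$ be its boundary and $\eta$ the outward unit conormal. Since $T$ is stationary and is smooth near $\Gamma_R$, every smooth field $Y$ satisfies
\begin{equation}\label{first}
\int\dv_TY\,d\|T_R\|=\int_{\Gamma_R}\langle Y,\eta\rangle .
\end{equation}

\begin{lemma}\label{fast}
After a translation of $T$, both ends satisfy
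\begin{equation}\label{decay}
|u|+r|Du|=O(r^{1-n}).
\end{equation}
\end{lemma}

\begin{proof}
Up to errors $O(|Du|^2)=O(R^{2-2n})$, the conormal is $\partial_r+u_r$ and the area element of $\Gamma_R$ is that of the sphere $\{r=R\}$. So the integral of $\eta$ over the component of $\Gamma_R$ on the end over $E$ tends to $b_E$. Constant fields in \eqref{first} give $b_P+b_Q=0$. As $P^\perp\cap Q^\perp=0$, both vectors vanish. Now move the intersection point of $a_P+P$ and $a_Q+Q$ to the origin.
\end{proof}

From now on we assume \eqref{decay}. The position vector field is denoted by $X$.

\subsection{Calibrations}

\begin{theorem}\label{cal}
A constant calibration $\phi$ that calibrates $P$ and $Q$ also calibrates $T$.
\end{theorem}

\begin{proof}
On $\Gamma_R$ write $\xi=\eta\wedge\xi'$, where $\xi'$ orients $\Gamma_R$. Then $X\wedge\xi'=\langle X,\eta\rangle\xi+X^\perp\wedge\xi'$. We apply \eqref{first} to $X$ and Stokes' theorem to $d(\iota_X\phi)=n\phi$, and subtract:
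\[
n\int(1-\phi(\xi))\,d\|T_R\|
=\int_{\Gamma_R}\Bigl(\langle X,\eta\rangle(1-\phi(\xi))-\phi(X^\perp\wedge\xi')\Bigr).
\]
Since $P$ and $Q$ are maximum points of $\phi$, we have $1-\phi(\xi)=O(|Du|^2)=O(R^{-2n})$ on $\Gamma_R$. If $\nu$ is a unit normal, then each $(\cos t\,\eta+\sin t\,\nu)\wedge\xi'$ is a unit simple $n$-vector. Hence $\phi(\nu\wedge\xi')^2\le1-\phi(\xi)^2=O(R^{-2n})$. Finally, $|X^\perp|\le|u-ru_r|=O(R^{1-n})$.

The right side is therefore $O(R^{-n})$. The integrand on the left is nonnegative, so it vanishes almost everywhere.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{max}
Let $f:\R^{2n}\to\R$ be continuous.
\begin{enumerate}
\item[(a)] If $f$ is smooth and $\nabla_Tf=0$ almost everywhere, then $f$ is constant on each end and takes no other value on $\spt T$.
\item[(b)] Suppose that $f$ is smooth on $\{f>0\}$, that $\Delta_Tf\ge0$ almost everywhere on this set, and that $f\to0$ at infinity along $\spt T$. Then $f\le0$ on $\spt T$.
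\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ends are smooth and connected, so $f$ has constant values $c_P,c_Q$ on them. Put $g=(f-c_P)^2(f-c_Q)^2$. Taking $Y=gX$ in \eqref{first} gives $n\int g\,d\|T_R\|=0$.

(b) For $\varepsilon>0$, choose a smooth function $\chi_\varepsilon$ that vanishes on $(-\infty,\varepsilon]$ and has positive derivative on $(\varepsilon,\infty)$. The field $Y=\chi_\varepsilon(f)Df$ is smooth and vanishes on $\Gamma_R$ for large $R$. By \eqref{first},
\[
\int\bigl(\chi_\varepsilon'(f)|\nabla_Tf|^2+\chi_\varepsilon(f)\Delta_Tf\bigr)\,d\|T_R\|=0 .
\]
Thus $\nabla_T\chi_\varepsilon(f)=0$ almost everywhere. By (a), $\chi_\varepsilon(f)=0$ on $\spt T$. Let $\varepsilon\to0$.
\end{proof}

By a \emph{neck} we mean a connected, oriented, properly embedded submanifold asymptotic to a pair of planes.

\begin{lemma}\label{count}
Suppose that $\spt T\setminus\{0\}$ lies in a finite disjoint union of necks and of linear $n$-planes punctured at $0$. Then $T=P+Q$, or $T$ is one of the necks with multiplicity one.
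\end{lemma}

\begin{proof}
By the constancy theorem in $\R^{2n}\setminus\{0\}$, $T$ is an integer combination of these submanifolds. Each plane adds its multiplicity to the density of $T$ at infinity, and each neck adds twice its multiplicity. The total is $2$. If only planes occur, then $T$ equals its blow-down $P+Q$.
\end{proof}

\section{Special Lagrangians}

\subsection{Tangent planes}
Every Lagrangian plane has an orthonormal basis
\begin{equation}\label{basis}
e^{i\beta_1}v_1,\ \dots,\ e^{i\beta_n}v_n,\qquad v_1,\dots,v_n\in\R^n\text{ orthonormal}.
\end{equation}
Indeed, write the plane as $A\R^n$ with $A$ unitary, and diagonalize $AA^{\mathsf T}$ in a real orthonormal basis. The plane is special Lagrangian exactly when $\sum\beta_k\in\pi\mathbb Z$.

\begin{lemma}\label{leaf}
Let $N\subset\C^n$ be an $(n+1)$-dimensional submanifold foliated by special Lagrangians, and let $T$ be calibrated by $\re\Omega$. At $\|T\|$-almost every point of $N$, the tangent plane of $T$ is that of the leaf.
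\end{lemma}

\begin{proof}
At almost every such point both planes are tangent to $N$, so they share an $(n-1)$-plane $S$. A Lagrangian plane containing $S$ is the sum of $S$ and a real line in the complex line $(S+iS)^\perp$. The condition $\im\Omega=0$ determines this real line.
\end{proof}

\subsection{Lagrangian catenoid}\label{catenoid}
The quadratic forms $\mu_{jk}=x_jy_k-x_ky_j$ have the common zero set
\[
\mathcal C=\{\lambda v:\lambda\in\C,\ v\in S^{n-1}\}.
\]
The vectors \eqref{basis} lie in $\mathcal C$. Hence \emph{$D^2\mu_{jk}$ has trace zero on every Lagrangian plane.}

The polynomial
\[
\psi(z)=\tfrac12\bigl(|z|^{2n}-\re(z_1^2+\cdots+z_n^2)^n\bigr)
\]
satisfies $\psi(\lambda v)=(\im\lambda^n)^2$. Its level sets foliate the $(n+1)$-manifold $\mathcal C\setminus\{0\}$. The level $0$ consists of the punctured planes $e^{ik\pi/n}\R^n\setminus\{0\}$. For $c>0$, the level $c^{2n}$ consists of the necks $c\,e^{ik\pi/n}M$. In both cases $0\le k<n$.

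The tangent plane of a leaf at $\lambda v$ is spanned by $\lambda v^\perp$ and $\dot\lambda v$, where $\im(\lambda^{n-1}\dot\lambda)=0$. So the leaves are special Lagrangian.

\subsection{Lawlor necks}\label{necks}
This subsection is used only for Theorem \ref{main2}. We assume $n\ge3$.

By \eqref{basis}, a unitary map takes any transverse Lagrangian pair $(E,E')$ to $(\R^n,\diag(e^{i\alpha_j})\R^n)$ with $0<\alpha_j<\pi$. The sum $\alpha(E,E')=\sum\alpha_j$ is continuous in the pair. If both planes are special Lagrangian, this sum lies in $\pi\mathbb Z$. The unitary map then has determinant $\pm1$, so it preserves the class of special Lagrangian planes. Define a quadratic form on $\C^n$ by
\[
H_{E,E'}(w+w')=\omega(w,w'),\qquad w\in E,\ w'\in E' .
\]

The next inequality and its reduction to the diagonal case are from \cite[Lemma 3.1]{LW}. We derive the diagonal case from Wirtinger's inequality; for equal angles compare \cite{FTT}.

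\begin{lemma}\label{trace}
If $E,E'$ are transverse special Lagrangian planes with $\alpha(E,E')=\pi$, then $H_{E,E'}$ has nonpositive trace on every special Lagrangian plane.
\end{lemma}

\begin{proof}
Put the pair in the above normal form. The trace in the basis \eqref{basis} is
\[
\sum_{j,k}(v_k)_j^2\,\frac{\sin\beta_k\sin(\alpha_j-\beta_k)}{\sin\alpha_j}
=\sum_{j,k}(v_k)_j^2\,\frac{\cos(\alpha_j-2\beta_k)-\cos\alpha_j}{2\sin\alpha_j}.
\]
The matrix $((v_k)_j^2)$ is doubly stochastic, hence a convex combination of permutation matrices. It therefore suffices to prove
\begin{equation}\label{wirt}
\sum_j\frac{\cos\alpha_j-\cos\gamma_j}{\sin\alpha_j}\ge0
\qquad\text{whenever }\sum_j\gamma_j\equiv\pi\pmod{2\pi}.
\end{equation}
Let $g:[0,\pi]\to\C$ equal $e^{i(\gamma_1+\cdots+\gamma_j)}$ at $\alpha_1+\cdots+\alpha_j$ for $0\le j\le n$, and solve $g''+g=0$ between these points. Integration by parts shows that $\int_0^\pi(|g'|^2-|g|^2)$ is twice the left side of \eqref{wirt}. Since $g(\pi)=-g(0)$, the function $g$ has a $2\pi$-periodic extension with $g(t+\pi)=-g(t)$. This extension has mean zero, and Wirtinger's inequality gives \eqref{wirt}.
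\end{proof}

We recall Lawlor's construction \cite{Lawlor}, in the form of \cite[Example 3.9]{IJO}. For $a_1,\dots,a_n>0$, put
\begin{gather*}
p(\tau)=\frac{\prod_k(1+a_k\tau^2)-1}{\tau^2},\qquad
\vartheta_j(\tau)=\int_{-\infty}^\tau\frac{dt}{(a_j^{-1}+t^2)\sqrt{p(t)}},\\
\zeta_j(\tau)=\sqrt{a_j^{-1}+\tau^2}\;e^{i\vartheta_j(\tau)} .
\end{gather*}
Given \eqref{angle}, the $a_j$ can be chosen so that $\vartheta_j(+\infty)=\alpha_j$. Then
\[
L=\{(\zeta_1(\tau)v_1,\dots,\zeta_n(\tau)v_n):\tau\in\R,\ v\in S^{n-1}\}
\]
is a special Lagrangian neck. It is smoothly asymptotic to $P$ as $\tau\to-\infty$ and to $Q$ as $\tau\to+\infty$.

Introduce coordinates $s,t\in\R^n$ by $z_j=(s_j+e^{i\alpha_j}t_j)/\sqrt{\sin\alpha_j}$. Then $P=\{t=0\}$, $Q=\{s=0\}$ and $\omega=\sum ds_j\wedge dt_j$. The neck is given by
\[
s=\sigma(\tau)v,\qquad t=\rho(\tau)v,
\]
where $\sigma,\rho$ are diagonal matrices with $\rho_j=\im\zeta_j/\sqrt{\sin\alpha_j}$ and $\sigma_j(\tau)=\rho_j(-\tau)$.

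The ratio $\zeta_j'/\zeta_j$ is a positive multiple of $\tau\sqrt p+i$. The argument of this number is $\pi-\sum_k\vartheta_k$, as one checks by differentiating and letting $\tau\to-\infty$. Thus $\arg\zeta_j'=\pi-\sum_{k\ne j}\vartheta_k\in(0,\pi)$, and $\rho_j'>0$. Moreover, $\rho_j=O(|\tau|^{1-n})$ at $-\infty$, and $\rho_j$ grows linearly at $+\infty$.

Consequently, for $s,t\ne0$, the function $|\sigma(\tau)^{-1}s|$ increases from $0$ to $\infty$ and $|\rho(\tau)^{-1}t|$ decreases from $\infty$ to $0$, both with nonzero derivative. In particular, $L$ is a smooth graph over $\{s\neq0\}$ and also over $\{t\ne0\}$. The two functions agree at exactly one $\tau$. Their common value
\[
\kappa(z)=\min_\tau\max\{|\sigma(\tau)^{-1}s|,\,|\rho(\tau)^{-1}t|\}
\]
is smooth off $P\cup Q$, and the formula shows that it extends continuously by $0$ on $P\cup Q$. The map $(c,\tau,v)\mapsto(c\sigma v,c\rho v)$, $c>0$, has a smooth left inverse with $c=\kappa$. So the necks $cL$ foliate an $(n+1)$-dimensional submanifold $N$.

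\begin{lemma}\label{barrier}
There is a continuous function $f$ on $\C^n$, smooth off $P\cup Q$, with the following properties.
\begin{enumerate}
\item[(i)] $f\le0$ on $P\cup Q$, and $f(z)\to0$ if $|z|\to\infty$ and $|z|\dist(z,P\cup Q)\to0$.
\item[(ii)] Off $P\cup Q$, $D^2f$ has nonnegative trace on every special Lagrangian plane.
\item[(iii)] If $z\notin P\cup Q\cup N$, then $f(z/\kappa(z))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $L$ we have
\[
s\cdot dt-t\cdot ds=\im\sum_j\bar z_j\,dz_j=dF,\qquad F(\tau)=\int_{-\infty}^\tau p^{-1/2}.
\]
The number $A=F(+\infty)$ is finite because $n\ge3$. Since $L$ is a graph in two ways, we can define $U,V$ on $\R^n\setminus\{0\}$ by
\[
U(s)=\tfrac12(s\cdot t-F),\qquad V(t)=\tfrac12(s\cdot t+F)\qquad\text{for }(s,t)\in L .
\]
Then $t=DU(s)$ and $s=DV(t)$ on $L$. Also $s\cdot t$ is positive on $L$ and tends to $0$ at both ends. Hence $U$ and $V$ extend continuously to $0$ and increase along rays, $U$ from $-A/2$ to $0$ and $V$ from $0$ to $A/2$. Set
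\[
f(s,t)=U(s)+V(t)-s\cdot t .
\]
Property (i) follows from these limits.

Let $E$ be the graph of $D^2U(s)$ over $P$, and $E'$ the graph of $D^2V(t)$ over $Q$. Both are tangent planes of $L$. On a vector $(\dot s,\dot t)$, the Hessian of $f$ equals
\[
-\dot s\cdot(\dot t-D^2U\,\dot s)-(\dot s-D^2V\,\dot t)\cdot\dot t
=-H_{E,Q}(\dot s,\dot t)-H_{P,E'}(\dot s,\dot t).
\]
All tangent planes of $L$ are transverse to $P$ and $Q$. So $\alpha(E,Q)$ and $\alpha(P,E')$ are constant along $L$. Letting $\tau\to-\infty$ in the first and $\tau\to+\infty$ in the second shows that both equal $\pi$. Lemma \ref{trace} gives (ii).

Finally, the definition of $\kappa$ gives $z/\kappa(z)=(\sigma(\tau)v,\rho(\tau)v')$ with unit vectors $v,v'$ and a single $\tau$. The terms $F(\tau)$ in $U$ and $V$ cancel, leaving
\[
f(z/\kappa(z))=\tfrac12\sum_j\sigma_j\rho_j\,(v_j-v_j')^2 .
\]
This is positive unless $v=v'$, in which case $z\in N$.
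\end{proof}

\section{Proof of main theorems}

Let $T$ be the given cycle, translated as in Lemma \ref{fast}. By Theorem \ref{cal}, it is calibrated by $\re\Omega$. By \eqref{decay},
\begin{equation}\label{dist}
|z|\dist(z,P\cup Q)=O(|z|^{2-n})\qquad\text{on the ends of }T .
\end{equation}

\subsection{Proof of Theorem \ref{main1} $(n=2)$}
Put $w_1=x_1+ix_2$ and $w_2=y_1-iy_2$. In these complex coordinates $\re\Omega$ is the K\"ahler form, $P=\{w_2=0\}$, $Q=\{w_1=0\}$ and $M=\{w_1w_2=1/2\}$. Thus the tangent planes of $T$ are complex lines, and its ends are holomorphic graphs.

On each end, $w_1w_2$ is holomorphic and bounded by \eqref{dist}, so it has a limit at infinity. Call the limits $c_P$ and $c_Q$. The function
\[
f=|(w_1w_2-c_P)(w_1w_2-c_Q)|^2
\]
is subharmonic on complex lines and tends to $0$ along the ends. By Lemma \ref{max}(b), it vanishes on $\spt T$. By Lemma \ref{count}, $T$ is $P+Q$ or a conic $\{w_1w_2=c\}$ with $c\ne0$. A dilation and a rotation of $w_1$ take this conic to $M$. \qed

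\subsection{Proof of Theorem \ref{main1} $(n\ge3)$}
By Section \ref{catenoid}, $\Delta_T\mu_{jk}=0$. The quadratic forms $\mu_{jk}$ vanish on $P\cup Q$, so they tend to $0$ along the ends by \eqref{dist}. Lemma \ref{max}(b), applied to $\pm\mu_{jk}$, gives $\spt T\subset\mathcal C$.

Lemma \ref{leaf} now gives $\nabla_T\psi=0$ almost everywhere. By Lemma \ref{max}(a), $\spt T$ lies in at most two level sets of $\psi|_{\mathcal C}$. By Lemma \ref{count}, $T$ is $P+Q$ or a neck $c\,e^{ik\pi/n}M$ with $0\le k<n$. The asymptotic planes of this neck are $e^{ik\pi/n}\R^n$ and $e^{i(k+1)\pi/n}\R^n$. Since $n\ge3$, they are $P$ and $Q$ only for $k=0$. \qed

\subsection{Proof of Theorem \ref{main2}}
Let $f$ be the function of Lemma \ref{barrier}. By (i), (ii) and \eqref{dist}, Lemma \ref{max}(b) applies to $z\mapsto f(z/c)$ for every $c>0$. Thus $f(z/c)\le0$ for all $z\in\spt T$ and all $c>0$. By (iii), $\spt T\subset P\cup Q\cup N$.

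Lemma \ref{leaf} gives $\nabla_T\kappa=0$ almost everywhere on $N$. Let $\chi_\varepsilon$ be as in the proof of Lemma \ref{max}. Then $\chi_\varepsilon(\kappa)$ is smooth on $\C^n$, and Lemma \ref{max}(a) applies to it for every $\varepsilon>0$. So $\kappa$ takes at most two positive values on $\spt T$. Hence $\spt T$ lies in the union of $P$, $Q$ and at most two dilates of $L$. Lemma \ref{count} completes the proof. \qed

\end{document}
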